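\documentclass{article}

\usepackage{amsmath, amsthm, amssymb}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}[thm]{Claim}

\newcommand{\Aut}{\textnormal{Aut}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}

\begin{document}

\title{The classification of countable set-homogeneous tournaments and of set-homogeneous digraphs without algebraicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every countably infinite set-homogeneous tournament is homogeneous, and we classify the countably infinite set-homogeneous digraphs without algebraicity.
For both classes this settles the case left open by Gray, Macpherson, Praeger and Royle.
\end{abstract}

\section{Introduction}

A digraph is \emph{homogeneous} if each isomorphism between finite induced subdigraphs is the restriction of an automorphism.
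Lachlan~\cite{L} determined the countable homogeneous tournaments and Cherlin~\cite{Ch} the countable homogeneous digraphs.
If we ask only that any two isomorphic finite induced subdigraphs be mapped onto each other by \emph{some} automorphism, we obtain the \emph{set-homogeneous} digraphs.

For finite graphs the two notions coincide~\cite{R}; see~\cite{LYZ} for a recent refinement.
Enomoto's counting proof~\cite{E} of this fact also applies to finite tournaments.
For infinite graphs the notions differ, as Droste, Giraudet, Macpherson and Sauer~\cite{DGMS} showed.
Gray, Macpherson, Praeger and Royle~\cite{GMPR} classified the finite set-homogeneous digraphs, and also the countably infinite ones that are not $2$-homogeneous.
They left the $2$-homogeneous case open.
This case contains all infinite set-homogeneous tournaments, so it remained unknown whether such a tournament has to be homogeneous.

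We show that it has to be (Theorem~\ref{thm_Main1}).
We also show that a $2$-homogeneous set-homogeneous digraph is homogeneous if it has no algebraicity, that is, if fixing finitely many vertices leaves every other vertex with an infinite orbit.
This classifies the set-homogeneous digraphs without algebraicity (Theorem~\ref{thm_Main2}).
We do not settle the case of digraphs that have algebraicity and are not tournaments.

Two of our steps have parallels in Hamann's work~\cite{H} on connected-homogeneous digraphs.
The first is to study common out- and in-neighborhoods; see Section~\ref{sec_Tournaments}.
The second is his observation that a group which induces the full symmetric group on an independent set continues to do so when further vertices are fixed.
In~\cite[Section~4]{H} this rests on local finiteness, because the index can then grow only a little.
In Section~\ref{sec_Symmetric} we prove a version for infinite degrees, with set-homogeneity supplying a lower bound on the order of the induced group.
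Section~\ref{sec_NonSymmetric} treats the digraphs whose independent sets are less symmetric.
They carry a linear or cyclic arrangement, as in the exceptional examples of~\cite{DGMS,GMPR}.

\section{Preliminaries}

\subsection{Definitions}

A \emph{digraph} $D=(VD,ED)$ is a set with an asymmetric relation.
It is a \emph{tournament} if any two vertices are adjacent.
We identify vertex sets with the subdigraphs they induce, and we write $N^+(x)$ and $N^-(x)$ for the sets of successors and predecessors of~$x$.
A \emph{non-edge} is a pair of distinct non-adjacent vertices.
We call $D$ \emph{multipartite} if being equal or non-adjacent is an equivalence relation; its classes are the \emph{parts}.

For distinct vertices $x,y$ let $r(x,y)$ be $+$ if $xy\in ED$, be $-$ if $yx\in ED$, and be $0$ otherwise.
A vertex $x\notin\{y,z\}$ \emph{separates} $y$ and $z$ if $r(x,y)\ne r(x,z)$.
Two non-adjacent vertices are \emph{twins} in a digraph if none of its vertices separates them.
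Being equal or twins is an equivalence relation.

A \emph{block} of a finite digraph $Y$ is a non-empty vertex set $X$ which is independent or a transitive tournament, and no two of whose vertices are separated by a vertex of $Y\sm X$.
The maximal blocks are the \emph{cells} of~$Y$.
The following fact is standard; compare the monomorphic decompositions of~\cite{PT}.

\begin{lem}\label{lem_Cells}
The cells of a finite digraph partition its vertex set.
\end{lem}

\begin{proof}
Let $P,Q$ be blocks with $c\in P\cap Q$, $p\in P\sm Q$ and $q\in Q\sm P$.
It suffices to show that $P\cup Q$ is a block.
No outside vertex separates two of its vertices, and $r(p,c)=r(p,q)=r(c,q)$ for all such $p,c,q$.
So this value does not depend on their choice.
If it is $0$, then $P\cup Q$ is independent.
Otherwise $P\cup Q$ is a transitive tournament.
\end{proof}

An automorphism that maps a cell onto itself fixes it pointwise, unless the cell is independent.

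\subsection{Group action}

Throughout, $D$ is a countably infinite set-homogeneous digraph and $\Gamma=\Aut(D)$.
We write $\Gamma_C$ for the pointwise stabilizer of a set~$C$, and we call sets or tuples \emph{conjugate} if they lie in the same $\Gamma$-orbit.
All vertices are conjugate, all edges are conjugate, and all non-edges are conjugate as unordered pairs.
For finite $C$, the group $\Gamma_C$ has finitely many orbits on $n$-tuples for each~$n$.

We call $D$ \emph{$2$-homogeneous} if every isomorphism between subdigraphs on two vertices extends to an automorphism.
It has \emph{no algebraicity} if, for every finite $C$, all orbits of $\Gamma_C$ on $VD\sm C$ are infinite.

An \emph{obstruction} is a triple $(B,a,a')$ of a finite set $B$ and distinct vertices $a,a'\notin B$ such that no vertex of $B$ separates $a$ and $a'$, but no element of $\Gamma_B$ maps $a$ to~$a'$.

\begin{lem}\label{lem_Obstruction}
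If $D$ is not homogeneous, then it has an obstruction.
\end{lem}

\begin{proof}
Take an isomorphism $f$ that does not extend and whose domain $B\cup\{a\}$ is smallest possible.
Its restriction to $B$ extends, so we may assume that $f$ fixes $B$ pointwise.
Let $a'$ be the image of~$a$.
\end{proof}

A sequence of groups $H_n\le S_n$ is \emph{hereditary} if, for all $h\in H_n$ and $i_1<\dots<i_m$, the permutation in $S_m$ whose values are ordered like $h(i_1),\dots,h(i_m)$ lies in~$H_m$.
Let $\delta_n$ be the reversal $i\mapsto n+1-i$.
We use the following form of a theorem of Atkinson and Beals~\cite{AB}, which is closely related to results of Frasnay~\cite{F} and Cameron~\cite{C}.

\begin{thm}\label{thm_AB}
Every hereditary sequence $(H_n)$ has one of the following types.
\begin{enumerate}[{\em (a)}]
\item $H_n=S_n$ for all $n$.
\item For all large $n$, the group $H_n$ is generated by the rotation $i\mapsto i+1\pmod n$, or by this rotation and $\delta_n$.
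\item There is an $e$ such that, for all large $n$, each element of $H_n$ agrees on $\{e+1,\dots,n-e\}$ with the identity or with $\delta_n$.\qed
\end{enumerate}
\end{thm}

In the types (b) and (c) we have $|H_n|=O(n)$.

Let $C$ be finite, and let $X\sub VD\sm C$ be a $\Gamma_C$-invariant set that contains arbitrarily large independent sets.
By Ramsey's theorem and K\"onig's lemma there are $\Gamma_C$-orbits $O_1,O_2,\dots$ such that $O_n$ consists of enumerations of independent $n$-subsets of $X$, and every subtuple of length $m$ of a tuple in $O_n$ lies in~$O_m$.
We fix such orbits and call their members the \emph{standard tuples} for $(C,X)$.
As $O_m$ is a single orbit, every standard tuple extends to a standard tuple with any number of new entries at prescribed positions.
The groups
\[
H_n=\{h\in S_n\mid (z_{h(1)},\dots,z_{h(n)})\in O_n\},\qquad\text{where }(z_1,\dots,z_n)\in O_n,
\]
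do not depend on the chosen tuple, and they form a hereditary sequence.

\subsection{Known classifications}

Let $S(2)$ be the tournament on a countable dense subset of the unit circle without antipodal points, in which $xy$ is an edge if $0<\arg(x/y)<\pi$.

\begin{thm}[Lachlan~\cite{L}]\label{thm_Lachlan}
The countably infinite homogeneous tournaments are $(\mathbb Q,<)$, $S(2)$ and the random tournament.\qed
\end{thm}

The digraph $T(4)$ is defined on a countable dense subset of the unit circle in which no two points make an angle of $\pi/2$ or $\pi$ at the center; here $xy$ is an edge if $\pi/2<\arg(x/y)<\pi$.
For $2\le n\le\aleph_0$, partition $\mathbb Q$ into $n$ dense sets.
The digraph $R_n$ on $\mathbb Q$ has an edge $xy$ if $x<y$ and $x,y$ lie in different sets.

\begin{thm}[Gray, Macpherson, Praeger and Royle~\cite{GMPR}]\label{thm_GMPR}
A countably infinite digraph is set-homogeneous but not $2$-homogeneous if and only if it is isomorphic to $T(4)$ or to some $R_n$.\qed
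\end{thm}

\section{The tournament case}\label{sec_Tournaments}

In this section $D$ is a tournament, and we assume nothing about algebraicity.
For an edge $aa'$ put
\[
S^+=N^+(a)\cap N^+(a')\qquad\text{and}\qquad S^-=N^-(a)\cap N^-(a').
\]
The vertices that do not separate $a$ and $a'$ are those of $S^+\cup S^-$.

\begin{lem}\label{lem_Separators}
Any two vertices of $S^+\cup\{a\}$ are separated by infinitely many vertices of~$S^+$.
The same holds with $S^-$ in place of~$S^+$.
\end{lem}

\begin{proof}
By Ramsey's theorem $D$ contains arbitrarily large transitive tournaments.
These have no non-trivial automorphisms, so any two of the same size are conjugate as ordered tuples.
Hence each of them can be extended by any number of vertices at any prescribed position.

For an edge $uv$ in $S^+$, insert vertices into $(a,a',u,v)$ between $u$ and~$v$.
They lie in $S^+$ and separate $u$ and~$v$.
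For $u\in S^+$, insert vertices into $(a,a',u)$ between $a'$ and~$u$.
They lie in $S^+$ and separate $a$ and~$u$.
For $S^-$, insert vertices directly after $u$ into $(u,v,a,a')$ and into $(u,a,a')$.
\end{proof}

We now use these separating vertices to enlarge an obstruction until it is rigid enough.

\begin{prop}\label{prop_Tournaments}
If $D$ is a tournament, then it is homogeneous.
\end{prop}

\begin{proof}
Suppose that $(B,a,a')$ is an obstruction.
By symmetry we may assume $aa'\in ED$.
Put $S=S^+\cup S^-$ and $A=B\cup\{a\}$, and note that $B\sub S$.

Let $P_1,\dots,P_k$ be the pairs of vertices of $A$ that lie in $S^+\cup\{a\}$ or in $S^-\cup\{a\}$.
By Lemma~\ref{lem_Separators} and Ramsey's theorem there are pairwise disjoint infinite transitive tournaments $Z_1,\dots,Z_k\sub S\sm A$ such that the vertices of $Z_i$ separate $P_i$ and all have the same relations to~$A$.
By the bipartite Ramsey theorem we find $X_i\sub Z_i$ with $|X_i|=2^i|A|$ such that, for $i\ne j$, all edges between $X_i$ and $X_j$ have the same direction.
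Put
\[
Y=A\cup X_1\cup\dots\cup X_k\qquad\text{and}\qquad Y'=(Y\sm\{a\})\cup\{a'\}.
\]

\begin{clm}\label{clm_Rigid}
The tournament $Y$ has no non-trivial automorphism.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_Rigid}]
Let $\beta\in\Aut(Y)$.
Every $X_i$ is a block of $Y$, so it lies in a cell.
A cell that contains precisely the $X_i$ with $i\in J$ has between $\sum_{i\in J}2^i|A|$ and $|A|+\sum_{i\in J}2^i|A|$ vertices.
So if $J\neq\emptyset$, no other cell has the same size, and $\beta$ fixes this cell pointwise.
Thus $\beta$ fixes every $X_i$ pointwise and maps $A$ onto itself.

The vertices of $X_i$ separate $P_i$, so no orbit of $\langle\beta\rangle$ contains~$P_i$.
Among any three vertices of $A$ there is some~$P_i$.
Hence all orbits of $\langle\beta\rangle$ on $A$ have at most two vertices.
As no automorphism reverses an edge, $\beta$ is trivial.
\end{proof}

Since $Y\sm\{a\}\sub S$, the map $Y\to Y'$ that sends $a$ to $a'$ and fixes all other vertices is an isomorphism.
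By Claim~\ref{clm_Rigid} it is the only one.
So an element of $\Gamma$ that maps $Y$ onto $Y'$ lies in $\Gamma_B$ and maps $a$ to~$a'$.
This contradiction and Lemma~\ref{lem_Obstruction} prove the proposition.
\end{proof}

\section{The symmetric case}\label{sec_Symmetric}

In a general digraph, Ramsey's theorem may yield independent blocks, and these are not rigid.
In this section we show that this does no harm under the following condition.
\begin{itemize}
\item[$(*)$] Either the independent sets of $D$ have bounded size, or $\Gamma$ induces the full symmetric group on every finite independent set.
\end{itemize}
The first lemma says that the symmetric group survives when further vertices are fixed.

\begin{lem}\label{lem_Propagation}
Assume $(*)$.
For every $m$ there is an $N$ with the following property.
Let $C$ be a set of at most $m$ vertices, and let $Z\sub VD\sm C$ be a finite independent set with $|Z|\ge N$, no two of whose vertices are separated by a vertex of~$C$.
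Then every permutation of $Z$ is induced by an element of~$\Gamma_C$.
\end{lem}

\begin{proof}
We may assume that the independent sets have unbounded size.
If one non-edge is a pair of twins in $D$, then all are, and the transposition of each is an automorphism.
So we may also assume that every non-edge is separated by some vertex.

If a vertex of $C$ is a twin of the vertices of $Z$ in $C\cup Z$, we move it from $C$ to~$Z$; this strengthens the assertion.
So let $Z$ be a whole twin class of $C\cup Z$, and let $X$ be the set of all vertices outside $C$ that have the same relations to $C$ as those of~$Z$.
There are finitely many pairs $(C,X)$ up to conjugacy.
Hence we may fix one of them, and assume that $X$ contains arbitrarily large independent sets.

Let $Z,Z'\sub X$ be independent sets of the same size $n>m$.
Some element of $\Gamma$ maps $C\cup Z$ onto $C\cup Z'$.
It maps the twin class $Z$ onto $Z'$, so it normalizes~$\Gamma_C$.
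Thus it suffices to show that the sequence $(H_n)$ of $(C,X)$ has type~(a).
By Theorem~\ref{thm_AB} this follows from the next claim.

\begin{clm}\label{clm_Quadratic}
There is a $c>0$ such that $|H_n|\ge cn^2$ for all large~$n$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_Quadratic}]
In this proof, \emph{bounded} means bounded independently of~$n$.
Let $Z$ be the set of entries of a standard $n$-tuple.
The \emph{trace} of a vertex $x\notin Z$ is the map $z\mapsto r(x,z)$ on~$Z$.
Some vertex has a non-constant trace~$\tau$.
By $(*)$ every rearrangement of $\tau$ is the trace of a vertex, and this vertex lies outside~$C$.

If $\tau$ takes one value $n-1$ times, then it has $n$ rearrangements, and for every pair of them we choose a set of two vertices with these traces.
Otherwise $\tau$ has at least $\binom n2$ rearrangements, and for each we choose a set of one vertex with this trace.
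In both cases we obtain at least $\binom n2$ sets $U_i$ with pairwise different sets of traces, and the digraphs $Y_i=C\cup Z\cup U_i$ have a bounded number of isomorphism types.
We keep only the indices of the most frequent type.
Let $Y$ be one digraph $Y_i$ of that type, and choose $\gamma_i\in\Gamma$ with $Y^{\gamma_i}=Y_i$.

No vertex of $C\cup U_i$ has a twin in $Y_i$ that belongs to~$Z$.
For $C$ this holds by our assumption on $Z$, and for $U_i$ because its vertices have neighbors in the independent set~$Z$.
So $C\cup U_i$ lies in twin classes of size at most $m+2$.
Since $Z$ meets at most nine twin classes of $Y$, the number of vertices of $Y$ in twin classes of this size is bounded.
Thus there are only boundedly many possibilities for the restriction of $\gamma_i^{-1}$ to $C$ and for the image of $U_i$ under~$\gamma_i^{-1}$.

Hence these data coincide for at least $cn^2$ indices~$i$, where $c>0$ is a constant.
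Let $j$ be one of them.
For each such $i$, the automorphism $\gamma_j^{-1}\gamma_i$ lies in $\Gamma_C$, maps $U_j$ onto $U_i$, and therefore maps $Z$ onto itself.
The induced permutations of $Z$ are distinct, as they send the traces of $U_j$ to different sets of traces.
\end{proof}

This proves the lemma.
\end{proof}

\begin{prop}\label{prop_Symmetric}
If $D$ satisfies $(*)$ and has no algebraicity, then it is homogeneous.
\end{prop}

\begin{proof}
Suppose that $(B,a,a')$ is an obstruction, where $B=\{b_1,\dots,b_k\}$.
Let $N\ge2$ be given by Lemma~\ref{lem_Propagation} for $m=k+1$.
We replace the vertices $b_i$ one after another by sets $X_i$.
In step $i$, the orbit of $b_i$ under the pointwise stabilizer of
\[
\{a,a'\}\cup X_1\cup\dots\cup X_{i-1}\cup\{b_{i+1},\dots,b_k\}
\]
is infinite.
So it contains a set $X_i$ of size $2^iN$ that is independent or a transitive tournament.
After applying an element of that stabilizer, we have $b_i\in X_i$.

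Put $Y=\{a\}\cup\bigcup X_i$ and $Y'=\{a'\}\cup\bigcup X_i$.
The $X_i$ are blocks of both digraphs, and the map $\varphi\colon Y\to Y'$ that sends $a$ to $a'$ and fixes all other vertices is an isomorphism.
Let $\gamma\in\Gamma$ map $Y$ onto $Y'$, and put $\beta=\varphi^{-1}\gamma\in\Aut(Y')$.
Then $\gamma$ maps $t=(b_1,\dots,b_k,a)$ to the image of $t'=(b_1,\dots,b_k,a')$ under~$\beta$.

Each cell of $Y'$ is a union of some of the sets $X_i$ and $\{a'\}$, so the cells have distinct sizes.
Hence $\beta$ is a product of permutations of independent cells, each with at least $N$ vertices.
We apply these permutations to $t'$ one at a time.
When permuting a cell $Z$, let $C$ be the set of those entries of the current tuple that lie outside~$Z$.
By Lemma~\ref{lem_Propagation}, the permutation of $Z$ is induced by an element of $\Gamma_C$, so the new tuple is conjugate to the old one.

Thus $t'$ is conjugate to its image under $\beta$, and hence to~$t$.
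This contradicts the choice of $(B,a,a')$.
\end{proof}

\section{The non-symmetric case}\label{sec_NonSymmetric}

In this section $D$ has no algebraicity and does not satisfy~$(*)$.
Our aim is to show that $D$ is not $2$-homogeneous.

Standard tuples and the groups $H_n$ now refer to the pair $(\emptyset,VD)$.
By set-homogeneity every finite independent set has a standard enumeration.
So $(H_n)$ has type (b) or~(c).
In particular, $D$ has no twins: otherwise the transposition of every non-edge would be an automorphism.

The \emph{word} of a vertex $x$ on a standard tuple $(z_1,\dots,z_n)$ that does not contain $x$ is $r(x,z_1)\dots r(x,z_n)$.
A non-constant word \emph{occurs} if it arises in this way.
It then arises on every standard $n$-tuple.
Its non-constant subsequences and its rearrangements by $H_n$ occur, too, and it extends to an occurring word with any number of new letters at prescribed positions.
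Since $D$ has no twins, some word occurs.

\begin{lem}\label{lem_Words}
If two occurring words of length $n$ contain each letter equally often, then they are rearrangements of each other by an element of~$H_n$.
\end{lem}

\begin{proof}
Let $x$ and $x'$ have these words on a standard tuple with entry set~$Z$.
Some $\gamma\in\Gamma$ maps $Z\cup\{x\}$ onto $Z\cup\{x'\}$.
If these digraphs have at least two edges, then $x$ and $x'$ are their only vertices on all edges.
If they have one edge, then $x$ and $x'$ are both its tail or both its head.
So $x^\gamma=x'$ and $Z^\gamma=Z$.
\end{proof}

For a finite set $U$, let $U^\perp$ be the set of vertices outside $U$ that have no neighbor in~$U$.

\begin{lem}\label{lem_Dichotomy}
\begin{enumerate}[{\em (i)}]
\item If $D$ is not multipartite, then $Z^\perp$ contains an edge for every finite independent set~$Z$.
\item If $D$ is multipartite and $P$ is a part, then $P$ is infinite, and every vertex outside $P$ has successors and predecessors in~$P$.
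For finite $C\sub VD\sm P$, each vertex of $P$ shares its relations to $C$ with infinitely many vertices of~$P$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i) it suffices to find one such $Z$ of each size~$n$.
There are an edge between vertices $x,z'$ and a vertex $z\in\{x,z'\}^\perp$.
Extend $\{z,z'\}$ to an independent set $I$ of size $n+1$.
The orbit of $z$ under the pointwise stabilizer of $\{x\}\cup(I\sm\{z\})$ is infinite.
If it contains an edge, take $Z=I\sm\{z\}$.
Otherwise it is independent, and we take $n$ of its vertices together with the edge between $x$ and~$z'$.

In (ii) the parts are conjugate and have unbounded size, so they are infinite.
Suppose that $P\sub N^+(x)$.
As all edges are conjugate, the tail of every edge then dominates the whole part of its head.
So any two vertices of $P$ are twins, which is impossible.
The case $P\sub N^-(x)$ is symmetric.
For the last assertion, take the orbit of the given vertex under the stabilizer of $C$ and of one further vertex of~$P$.
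\end{proof}

\subsection{Cyclic arrangements}

\begin{lem}\label{lem_NoCyclic}
The sequence $(H_n)$ does not have type {\em (b)}.
\end{lem}

\begin{proof}
Suppose that $H_n$ is as in (b) for all $n\ge n_0$, where $n_0\ge5$.
Then the standard enumerations of an independent set $Z$ with $|Z|\ge n_0$ all arrange $Z$ in the same undirected cycle.
These cycles are preserved by $\Gamma$ and are compatible with subsets of size at least~$n_0$.
So every $w\in Z^\perp$ lies in a well-defined \emph{gap} between two consecutive vertices of~$Z$.
Fix an odd $n>n_0$.

Assume first that $D$ is not multipartite, and let $Z$ be an independent set of size~$n$.

\begin{clm}\label{clm_SameGap}
Adjacent vertices $w,w'\in Z^\perp$ lie in the same gap of~$Z$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_SameGap}]
Otherwise their gaps divide $Z$ into arcs of sizes $j$ and $n-j$ with $1\le j<n-j$.
Delete from $Z\cup\{w,w'\}$ one vertex of the first arc or one of the second.
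The two resulting digraphs are isomorphic.
But the shorter arc has size $j-1$ in one and $j$ in the other, so they are not conjugate.
\end{proof}

By Lemma~\ref{lem_Dichotomy} there is an edge $ww'$ in $Z^\perp$, and the orbit of $w'$ under $\Gamma_{Z\cup\{w\}}$ is infinite.
So $Z^\perp$ contains connected subdigraphs $K_1,\dots,K_n$ of pairwise distinct sizes.
By Claim~\ref{clm_SameGap} each of them lies in a single gap.
As $\Gamma$ induces all rotations of $Z$, we can move each $K_i$ into any gap we like.

Place the $K_i$ in distinct gaps, once in the cyclic order $1,2,3,\dots,n$ and once in the order $2,1,3,\dots,n$.
By Claim~\ref{clm_SameGap}, both unions have the $K_i$ as their components.
So some $\gamma\in\Gamma$ maps the first union onto the second, and it preserves the indices.
Choosing one vertex from each component, we obtain an independent set whose cycle is not preserved by~$\gamma$.
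This is a contradiction.

Now assume that $D$ is multipartite, and let $P$ be a part.

\begin{clm}\label{clm_OneGap}
Let $x\notin P$, and let $Z\sub P\cap N^-(x)$ have size~$n$.
Then all successors of $x$ in $P$ lie in the same gap of~$Z$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_OneGap}]
Suppose that successors $u,v\in P$ lie in different gaps.
The orbit of $u$ under $\Gamma_{Z\cup\{x\}}$ contains a vertex $u'\ne u$, which lies in the gap of~$u$.
The words of $x$ on $Z\cup\{u,u'\}$ and on $Z\cup\{u,v\}$ both contain $+$ exactly twice.
These letters are cyclically consecutive in the first word but not in the second, contrary to Lemma~\ref{lem_Words}.
\end{proof}

Let $(z_1,\dots,z_{2n+2})$ be a standard tuple in~$P$.
By Lemma~\ref{lem_Dichotomy} a word of this length with one $+$ and otherwise only $-$ occurs, and so do its rotations.
Hence there are vertices $x$ and $y$ whose only successors in the tuple are $z_1$ and $z_{n+2}$, respectively.
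Put
\[
Z=\{z_2,\dots,z_{n+1}\}\qquad\text{and}\qquad Z'=\{z_2,\dots,z_n,z_{n+3}\}.
\]
Some element of $\Gamma$ maps $Z\cup\{x,y\}$ onto $Z'\cup\{x,y\}$.
It maps $Z$ onto $Z'$, and hence $P$ onto itself.
But by Claim~\ref{clm_OneGap}, the successors of $x$ and of $y$ in $P$ lie in the same gap of $Z$ and in different gaps of~$Z'$.
This is a contradiction.
\end{proof}

\subsection{Linear arrangements}

We now know that $(H_n)$ has type~(c).

\begin{lem}\label{lem_Intervals}
\begin{enumerate}[{\em (i)}]
\item In an occurring word, the positions of each letter form an interval.
\item We have $H_n\le\langle\delta_n\rangle$ for all~$n$.
\item If $D$ is $2$-homogeneous, then $H_n=\langle\delta_n\rangle$ for all~$n$.
\end{enumerate}
\end{lem}

\begin{proof}
We denote letters by $\rho,\sigma,\lambda,\mu$ and use exponents for repetitions.
Let $N$ be large.

Suppose that $\rho\sigma\rho$ occurs, where $\rho\ne\sigma$.
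Extending it at both ends and passing to a subsequence, we find an occurring word $\lambda^N\rho\sigma\rho\mu^{2N}$.
So $\lambda^N\rho\sigma\mu^{2N}$ and $\lambda^N\sigma\rho\mu^{2N}$ occur, and Lemma~\ref{lem_Words} applies to them.
Compare the positions $N+1$ and $N+2$.
A permutation that agrees there with the identity gives $\rho=\sigma$, and one that agrees there with the reversal gives $\rho=\mu=\sigma$.
This proves~(i).

Extend any occurring word at both ends in the same way.
By (i), its two long constant ends have different letters.
So $\rho^N\sigma^N$ occurs for some $\rho\ne\sigma$, and hence $\rho\rho\sigma$ and $\rho\sigma\sigma$ occur.
Any subgroup of $S_3$ not contained in $\langle\delta_3\rangle$ would rearrange one of these two words into a word excluded by~(i).
Thus $H_3\le\langle\delta_3\rangle$, and (ii) follows as $(H_n)$ is hereditary.

Let $D$ be $2$-homogeneous, and suppose that $H_n$ is trivial for some $n\geq 2$, and hence for all larger~$n$.
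As $H_2=S_2$, the word $\sigma\rho$ occurs, and so does some $\lambda^N\sigma\rho\mu^N$.
By (i) we have $\lambda\ne\rho$, $\mu\ne\sigma$ and $\lambda\ne\mu$.
There are only three letters, so $\lambda=\sigma$ or $\mu=\rho$.
In the first case $\sigma^N\rho$ and $\rho\sigma^N$ both occur, and in the second $\sigma\rho^N$ and $\rho^N\sigma$ both occur.
Either contradicts Lemma~\ref{lem_Words}.
\end{proof}

By (ii), one vertex of each independent triple lies \emph{between} the other two, and this relation is $\Gamma$-invariant.
On every independent set, finite or not, it comes from a linear order that is unique up to reversal.
By (i), the vertices of such a set with a given relation to an outside vertex form an interval.

\begin{lem}\label{lem_LinearMultipartite}
If $D$ is multipartite, then it is not $2$-homogeneous.
\end{lem}

\begin{proof}
Suppose that it is.
Let $P$ be a part, with one of its two linear orders.
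Every $x\notin P$ defines a \emph{cut} of $P$ into two non-empty intervals.
We say that $x$ is of the \emph{first kind} if the lower interval consists of successors of $x$, and of the \emph{second kind} otherwise.

Since $D$ has no twins, there are infinitely many cuts.
An automorphism that swaps two vertices of $P$ reverses $P$ and interchanges the kinds.
So each kind has infinitely many cuts.

Vertices $x,y$ with different cuts divide $P$ into three intervals, which are infinite by Lemma~\ref{lem_Dichotomy}.
Call $\{x,y\}$ a \emph{like pair} if $x$ and $y$ are of the same kind, and an \emph{unlike pair} otherwise.
For a like pair, $(r(x,u),r(y,u))$ is $(+,-)$ or $(-,+)$ on the middle interval.
For an unlike pair it is $(+,-)$ on one outer interval, $(-,+)$ on the other, and $(+,+)$ or $(-,-)$ on the middle one.

\begin{clm}\label{clm_Pairs}
A like pair and an unlike pair are neither both adjacent nor both non-adjacent.
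\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_Pairs}]
Suppose otherwise.
Add to the like pair two vertices of its middle interval, and to the unlike pair two vertices of one of its outer intervals.
For a suitable choice of the outer interval, the two digraphs are isomorphic.
Every isomorphism between them maps the added vertices to the added vertices, as these are the only twins in each digraph.
But the two cuts lie on different sides of the added vertices in the first digraph, and on the same side in the second.
So the digraphs are not conjugate.
\end{proof}

Hence all like pairs are adjacent and all unlike pairs are non-adjacent, or conversely.
The former is impossible, since two vertices of the first kind would be adjacent and have a common non-neighbor of the second kind.
So each kind lies in a single part, and $D$ has exactly three parts.

Let $\{x,y\}$ be an unlike pair.
It spans an edge.
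Its vertices have a common successor or a common predecessor in $P$, but not both.
In particular, $D$ contains a transitive triangle.
As all edges are conjugate, $x$ and $y$ therefore have both a common successor and a common predecessor.
Both must lie in the third part $P$, a contradiction.
\end{proof}

\begin{lem}\label{lem_LinearOther}
If $D$ is not multipartite, then it is not $2$-homogeneous.
\end{lem}

\begin{proof}
Suppose that it is.
Then $H_n=\langle\delta_n\rangle$ for all~$n$, so the automorphisms act transitively on the tuples that list an independent $n$-set in either of its two orders.

\begin{clm}\label{clm_Ends}
Let $\{u,v\}$ be a non-edge and let $ww'$ be an edge in $\{u,v\}^\perp$.
Then neither $w$ nor $w'$ lies between $u$ and~$v$.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_Ends}]
Take an independent triple $Z$ and an edge $ww'$ in $Z^\perp$.
The three sets formed by this edge and two vertices of $Z$ are conjugate.
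So $w$ lies between all three pairs of $Z$ or between none, and the former is impossible in a linear order.
The same holds for~$w'$.
All digraphs consisting of an edge and two isolated vertices are conjugate, so the claim follows.
\end{proof}

By the same conjugacy, either $w$ and $w'$ always lie on opposite sides of $\{u,v\}$, or they always lie on the same side.

\begin{clm}\label{clm_NotOpposite}
They always lie on the same side.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_NotOpposite}]
Suppose not, and fix a non-edge $\{u,v\}$.
Let $L$ and $R$ be the sets of vertices of $\{u,v\}^\perp$ that lie beyond $u$ and beyond $v$, respectively.
Both are independent, and we order each away from $\{u,v\}$.
The group $\Gamma_{\{u,v\}}$ is transitive on $L$ and on $R$, and an automorphism that swaps $u$ and $v$ swaps $L$ and~$R$.

By Lemma~\ref{lem_Dichotomy} there is an edge between $L$ and $R$, so there are such edges in both directions.
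Extending $(u,v)$ to a standard tuple shows that there is also a non-edge $\{w_0,y_0\}$ with $w_0\in L$ and $y_0\in R$.
Thus each $w\in L$ has all three relations to vertices of~$R$.
Apply Lemma~\ref{lem_Intervals}\,(i) to $\{u,v\}\cup R$.
As $y$ runs through $R$, the value $r(w,y)$ is first $0$, then some sign $s$, and finally~$-s$.
By the symmetries above, $s$ does not depend on $w$, and the same description holds with $L$ and $R$ interchanged.

Choose $y_1\in R$ and $w_1\in L$ with $r(w_0,y_1)=s=r(y_0,w_1)$.
Then $y_1>y_0$ and $w_1>w_0$.
From $r(y_1,w_0)=-s$ we get $r(y_1,w_1)=-s$, and from $r(w_1,y_0)=-s$ we get $r(w_1,y_1)=-s$.
These two statements contradict each other.
\end{proof}

\begin{clm}\label{clm_LongWords}
The words ${+}{+}{+}000$ and ${-}{-}{-}000$ occur.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_LongWords}]
Take an independent triple $Z$ and an edge $xz$ in~$Z^\perp$.
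By Claim~\ref{clm_Ends}, $z$ is an end of $Z\cup\{z\}$.
Extend this independent set by a vertex $z_0$ beyond~$z$.
The orbit of $z$ under the pointwise stabilizer of $Z\cup\{x,z_0\}$ is infinite.
Its vertices lie between $z_0$ and $Z$, so it is independent by Claim~\ref{clm_Ends}.
On three of its vertices together with $Z$, the vertex $x$ has the first word.
Interchanging the roles of the tail and the head of the edge gives the second.
\end{proof}

Let $z$ be a vertex, and let $\{p,q,o\}\sub\{z\}^\perp$ consist of pairwise adjacent vertices.
We say that a vertex $t$ \emph{joins} $p$ and $q$ if it lies between $p$ and $z$, lies between $q$ and $z$, and is adjacent to~$o$.

\begin{clm}\label{clm_Joined}
At most one pair of $\{p,q,o\}$ is joined.
\end{clm}

\begin{proof}[Proof of Claim~\ref{clm_Joined}]
Suppose that $t$ joins $p,q$ and that $t'$ joins $q,o$.
Then $t\ne t'$, as only $t'$ is adjacent to~$p$.
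Both lie between $q$ and $z$, so they are non-adjacent by Claim~\ref{clm_Ends}.
By symmetry let $t'$ lie between $t$ and~$z$.
Then $p$ is adjacent to $t'$ but neither to $t$ nor to $z$, contrary to Lemma~\ref{lem_Intervals}\,(i).
\end{proof}

Let $(z_1,z_2,z_3,z)$ be a standard tuple.
By Claim~\ref{clm_LongWords} there are vertices $x_1,x_2,x_3$ whose words on it are ${+}000$, ${+}{+}00$ and ${+}{+}{+}0$.
Let $1\le i<j\le3$.
Applying Claim~\ref{clm_NotOpposite} to the edge $x_iz_i$, we see that $z_j$ lies between $x_i$ and~$z$.
So $x_i$ and $x_j$ are adjacent, since otherwise $x_j$ would have the word $0{+}0$ on $(x_i,z_j,z)$.
Thus $\{x_i,x_j,z_i\}$ is a transitive triangle with sink $z_i$, in which $z_j$ joins $x_i$ and~$z_i$.

A transitive triangle with an isolated vertex has no non-trivial automorphism, and all its copies are conjugate.
Hence all copies have a joined pair, and by Claim~\ref{clm_Joined} it is always in the same position.
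We have seen that this pair contains the sink.
The same argument with the word ${-}{-}{-}000$ shows that it contains the source.
So the joined pair always consists of the source and the sink.

It follows that $x_ix_j\in ED$ for all $i<j$.
But then $\{x_1,x_2,x_3\}$ is a transitive triangle with sink $x_3$, in which $z_3$ joins $x_1$ and~$x_2$.
This contradiction proves the lemma.
\end{proof}

\section{The main theorems}

It remains to put the preceding sections together.

\begin{thm}\label{thm_Main1}
For a countably infinite tournament $D$ the following are equivalent.
\begin{enumerate}[{\em (i)}]
\item $D$ is set-homogeneous.
\item $D$ is homogeneous.
\item $D$ is isomorphic to $(\mathbb Q,<)$, to $S(2)$ or to the random tournament.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{prop_Tournaments} shows that (i) implies (ii), and the converse is trivial.
The equivalence of (ii) and (iii) is Theorem~\ref{thm_Lachlan}.
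\end{proof}

\begin{thm}\label{thm_Main2}
Let $D$ be a countably infinite digraph without algebraicity.
Then $D$ is set-homogeneous if and only if one of the following holds.
\begin{enumerate}[{\em (i)}]
\item $D$ is homogeneous, and hence one of the digraphs listed in~{\em \cite{Ch}};
\item $D\cong T(4)$;
\item $D\cong R_n$ for some $n$ with $2\le n\le\aleph_0$.
\end{enumerate}
\end{thm}

\begin{proof}
Homogeneous digraphs are set-homogeneous, and so are $T(4)$ and $R_n$ by Theorem~\ref{thm_GMPR}.

Conversely, let $D$ be set-homogeneous.
If $D$ satisfies $(*)$, then it is homogeneous by Proposition~\ref{prop_Symmetric}.
Otherwise the sequence $(H_n)$ of Section~\ref{sec_NonSymmetric} has type~(c), by Theorem~\ref{thm_AB} and Lemma~\ref{lem_NoCyclic}.
Then $D$ is not $2$-homogeneous by Lemmas~\ref{lem_LinearMultipartite} and~\ref{lem_LinearOther}, and Theorem~\ref{thm_GMPR} yields (ii) or~(iii).
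\end{proof}

\end{document}
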